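\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bC}{\mathbb C}
\newcommand{\cK}{\mathcal K_o}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\hgt}{ht}

\title{On the maximum of the first eigenvalue of invariant K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

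\begin{abstract}
Panelli and Podest\`a determined when the K\"ahler Einstein metric of a flag manifold is critical for the first eigenvalue of the Laplacian among invariant K\"ahler metrics of the same volume. We derive their criterion from a single Rayleigh quotient, which also shows that the metric is the unique global maximum whenever it is critical. We then give a short proof that $\SU(3)/T^2$ is the only full flag manifold of a simple group of rank at least two for which this happens, exceptional groups included.
\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold of dimension at least three, fixing the volume of a metric $g$ does not bound the first positive eigenvalue $\lambda_1(g)$ of its Laplacian (\cite{CD}). The situation is different for K\"ahler metrics. Bourguignon, Li and Yau (\cite{BLY}) bounded $\lambda_1$ on the rational K\"ahler classes of a projective manifold, and Biliotti and Ghigi (\cite{BG}) proved that the K\"ahler Einstein metric of a compact Hermitian symmetric space maximizes $\lambda_1$ in its class. A notion of critical point for the non-smooth functional $\lambda_1$ is developed in \cite{SI}. In this sense, compact homogeneous K\"ahler Einstein metrics of positive scalar curvature are critical within their K\"ahler classes (\cite{AJK}).

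Panelli and Podest\`a (\cite{PP}) let the class vary. They consider a flag manifold $G/H$, its K\"ahler Einstein metric $\bar g$, and the set $\cK$ of invariant K\"ahler metrics having the volume of $\bar g$. Using Berger's formula for the variation of eigenvalues, they show that $\bar g$ is critical on $\cK$ exactly when the roots satisfy a certain identity. They test the identity on the full flag manifolds of the four classical series, one series at a time, and find only $\SU(3)/T^2$. For this space they show that $\bar g$ is a maximum, by diagonalizing an explicit matrix and maximizing an eigenvalue with computer algebra. Lima (\cite{Li}) later applied their criterion to flag manifolds with few isotropy summands.

The purpose of this note is to prove these theorems of \cite{PP} more simply. Invariant K\"ahler metrics $g_\xi$ are indexed by vectors $\xi$ in a Weyl chamber, with $\bar g=g_\delta$, and the starting point is the inequality
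$$\lambda_1(g_\xi)\le \frac{2\ip\delta\xi}{|\xi|^2}.$$
Its two sides agree to first order at $\delta$, and this gives the criterion. Together with the inequality of arithmetic and geometric means, it also shows that a critical $\bar g$ is always the unique maximum on $\cK$ (Theorem \ref{main}). So neither a variation formula nor a special computation for $\SU(3)$ is needed.

For full flag manifolds (Theorem \ref{full}), one second difference excludes all classical groups of rank at least three together. A divisibility argument excludes $B_2$ and the five exceptional groups. The latter are not covered by the corresponding theorem of \cite{PP}.

Several ingredients are borrowed. Components of the moment map serve as test functions in \cite{BLY,BG}. The operator $L_\xi$ below is an instance of the description of the Laplacian in \cite{MU}, and for $\SU(3)$ it is the matrix used in \cite{PP}. The divisibility argument imitates a classical proof that harmonic numbers are not integers.

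Section \ref{prel} fixes the setting and states the facts that we quote. The proofs occupy Section \ref{results}.

\medskip
\noindent{\bf Notation.} Gothic letters stand for Lie algebras, and $\ip\cdot\cdot$ is minus the Killing form of $\fg$. The positive eigenvalues $\lambda_1(g)\le\lambda_2(g)\le\dots$ of the Laplacian $\Delta_g$ are repeated according to multiplicity.

\section{Preliminaries}\label{prel}

Let $G$ be a compact connected semisimple Lie group, $H$ the centralizer of a torus, and $J$ an invariant complex structure on $M=G/H$. We put $n=\dim_\bC M$ and $N=\dim\fg$. Let $\fc$ be the center of $\fh$, let $\ft\subseteq\fh$ be a maximal abelian subalgebra, and identify $\fm=\fh^\perp$ with the tangent space at $[H]$. The following description of the invariant K\"ahler metrics is standard (see e.g.\ \cite{BFR}).

We regard the roots as vectors of $\ft$. The structure $J$ selects a set $R_\fm^+$ of $n$ roots, and $\fm$ has an orthonormal basis $\{X_\alpha,Y_\alpha=JX_\alpha\}_{\alpha\in R_\fm^+}$ with
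\begin{equation}\label{brackets}
[\eta,X_\alpha]=\ip\alpha\eta Y_\alpha,\qquad [\eta,Y_\alpha]=-\ip\alpha\eta X_\alpha\quad(\eta\in\ft),\qquad [X_\alpha,Y_\alpha]=\alpha .
\end{equation}
Sums and products over $\alpha$ will always run over $R_\fm^+$. The invariant K\"ahler metrics on $(M,J)$ correspond bijectively to the points of the chamber
$$C=\{\xi\in\fc:\ \ip\alpha\xi>0\ \text{ for all }\alpha\in R_\fm^+\}.$$
For the metric $g_\xi$ the above basis is orthogonal, and $X_\alpha$, $Y_\alpha$ have square length $\ip\alpha\xi$. The vector $\delta$ below lies in $C$, and $\bar g=g_\delta$ satisfies $\Ric(\bar g)=\bar g$. We shall compare $\delta$ with a second vector $\sigma$:
$$\delta=\sum_\alpha\alpha,\qquad \sigma=\sum_\alpha\frac{\alpha}{\ip\alpha\delta}.$$
The Weyl group of $H$ permutes $R_\fm^+$, and its fixed space in $\ft$ is $\fc$. Hence $\sigma\in\fc$. Note also that $\ip\sigma\delta=n$.

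The volume of $g_\xi$ is given by
\begin{equation}\label{volume}
v(\xi):=\log\frac{\vol(g_\xi)}{\vol(\bar g)}=\sum_\alpha\log\frac{\ip\alpha\xi}{\ip\alpha\delta},\qquad\text{so that}\qquad dv_\delta=\ip\sigma\cdot .
\end{equation}
Thus $\cK=v^{-1}(0)$ is an analytic hypersurface of $C$, and the velocities of its analytic curves through $\delta$ are exactly the vectors of $\fc$ orthogonal to $\sigma$.

\begin{definition}[\cite{SI,PP}]
We call $\bar g$ \emph{extremal} if
$$\frac{d}{dt}\Big|_{t=0^+}\lambda_1(g_t)\le0\le\frac{d}{dt}\Big|_{t=0^-}\lambda_1(g_t)$$
along all analytic curves $g_t$ in $\cK$ with $g_0=\bar g$.
\end{definition}

We need three facts about the Laplacian. First, each $\lambda_k(g_\xi)$ is continuous in $\xi$, by the min-max principle. Second, if functions on $M$ are lifted to $G$ and $X_\alpha,Y_\alpha$ act as left invariant vector fields, then
\begin{equation}\label{laplacian}
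\Delta_{g_\xi}=-\sum_\alpha\frac{X_\alpha^2+Y_\alpha^2}{\ip\alpha\xi}.
\end{equation}
This follows on integrating $|df|^2$ by parts over $G$ (see \cite{MU}). Third, by Matsushima's theorem (\cite{Ma}, see also \cite{AJK}), $\lambda_1(\bar g)=2$ and its multiplicity is the dimension of the algebra of Killing fields of $\bar g$. Moreover, the complexification of this algebra is the algebra of holomorphic vector fields.

As in \cite{PP}, we work under the assumption
\begin{equation}\label{hyp}
G\text{ is simple and }\fg\text{ is the algebra of all Killing fields of }\bar g.\tag{$*$}
\end{equation}
For simple $G$ this is automatic when $\dim\fc\ge2$. Indeed, by a theorem of Onishchik (\cite{On}, see also \cite[\S3.3]{Ak}), the holomorphic vector fields on $M$ reduce to $\fg^\bC$ except for $\mathrm{Sp}(r)$ acting on $\bC P^{2r-1}$, $\mathrm{SO}(2r+1)$ acting on $\mathrm{SO}(2r+1)/\U(r)$, and $G_2$ acting on the five-dimensional quadric. In these cases $\dim\fc=1$.

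\section{The main results}\label{results}

All the spectral information we need is contained in one lemma.

\begin{lemma}\label{key}
Assume \eqref{hyp}. Then
\begin{equation}\label{bound}
\lambda_1(g_\xi)\le\frac{2\ip\delta\xi}{|\xi|^2}\qquad\text{for all }\xi\in C.
\end{equation}
The function $\xi\mapsto\lambda_1(g_\xi)$ is smooth near $\delta$, and its differential at $\delta$ is $-2\ip\delta\cdot/|\delta|^2$.
\end{lemma}

\begin{proof}
For $X\in\fg$ and $\eta\in\fc$, define a function on $M$ by $f_{X,\eta}(aH)=\ip{\Ad_a\eta}{X}$. Since $\fg^\bC$ is irreducible, the Schur orthogonality relations show that $X\otimes\eta\mapsto f_{X,\eta}$ embeds $\fg\otimes\fc$ in $C^\infty(M)$. By \eqref{brackets} we have $\ad_{X_\alpha}^2\eta=\ad_{Y_\alpha}^2\eta=-\ip\alpha\eta\,\alpha$, so \eqref{laplacian} gives
$$\Delta_{g_\xi}f_{X,\eta}=f_{X,L_\xi\eta},\qquad\text{where}\qquad L_\xi\eta=2\sum_\alpha\frac{\ip\alpha\eta}{\ip\alpha\xi}\,\alpha .$$
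The last sum is fixed by the Weyl group of $H$, so $L_\xi$ maps $\fc$ to itself. It is symmetric and positive definite. An eigenvalue of $L_\xi$ of multiplicity $m$ is therefore a positive eigenvalue of $\Delta_{g_\xi}$ of multiplicity at least $mN$. The crucial observation is that
$$L_\xi\,\xi=2\delta .$$
If $\mu(\xi)$ denotes the least eigenvalue of $L_\xi$, we obtain
\begin{equation}\label{rayleigh}
\lambda_1(g_\xi)\le\mu(\xi)\le\frac{\ip{L_\xi\xi}\xi}{|\xi|^2}=\frac{2\ip\delta\xi}{|\xi|^2},
\end{equation}
which proves \eqref{bound}.

By Matsushima's theorem and \eqref{hyp}, $\lambda_1(\bar g)=2<\lambda_{N+1}(\bar g)$. Hence equality holds throughout \eqref{rayleigh} at $\xi=\delta$, and $\mu(\delta)=2$ is a simple eigenvalue of $L_\delta$. For $\xi$ near $\delta$, it follows that $\mu$ is smooth and, by continuity, that $\mu(\xi)<\lambda_{N+1}(g_\xi)$. As $\mu(\xi)$ occurs at least $N$ times among the $\lambda_k(g_\xi)$, it equals $\lambda_1(g_\xi)$. The two sides of \eqref{bound} are thus smooth near $\delta$, and their difference has a minimum at $\delta$. So they have the same differential there, and that of the right hand side is $-2\ip\delta\cdot/|\delta|^2$.
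\end{proof}

The equivalence of (a) and (b) in the next statement is \cite[Theorem 3.3]{PP}.

\begin{theorem}\label{main}
Let $M=G/H$ be a flag manifold with an invariant complex structure, and assume \eqref{hyp}. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\bar g$ is extremal;
\item[(b)] $\sigma$ is proportional to $\delta$, that is,
$$\delta=\frac{|\delta|^2}{\dim_\bC M}\sum_{\alpha\in R_\fm^+}\frac{\alpha}{\ip\alpha\delta};$$
\item[(c)] $\lambda_1(g)<2=\lambda_1(\bar g)$ for every $g\in\cK$ other than $\bar g$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{key} and \eqref{volume}, condition (a) says that every vector of $\fc$ orthogonal to $\sigma$ is orthogonal to $\delta$. This means that $\sigma$ and $\delta$ are proportional, and the factor is determined by $\ip\sigma\delta=n$. So (a) and (b) are equivalent. Clearly (c) implies (a).

Now assume (b) and let $\xi\in\cK$. The $n$ positive numbers $\ip\alpha\xi/\ip\alpha\delta$ have product $1$, so their arithmetic mean is at least $1$:
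$$\frac{\ip\delta\xi}{|\delta|^2}=\frac{\ip\sigma\xi}{n}\ge1 .$$
Then \eqref{bound} and the Cauchy--Schwarz inequality give
$$\lambda_1(g_\xi)\le\frac{2\ip\delta\xi}{|\xi|^2}\le\frac{2|\delta|^2}{\ip\delta\xi}\le2 .$$
If $\lambda_1(g_\xi)=2$, then $\xi$ is a positive multiple of $\delta$, and $v(\xi)=0$ forces $\xi=\delta$.
\end{proof}

\begin{example}
The K\"ahler Einstein metric of $\SU(3m)/\mathrm S(\U(m)\times\U(m)\times\U(m))$ is shown to be extremal in \cite{PP}. By Theorem \ref{main} it is in fact the unique maximum of $\lambda_1$ on $\cK$, for every $m\geq 1$.
\end{example}

The lemma also gives the result of \cite{PP} on products.

\begin{theorem}
Let $M=M_1\times\dots\times M_k$, where each $M_i=G_i/H_i$ satisfies \eqref{hyp}. Then $\bar g$ is extremal if and only if the K\"ahler Einstein metrics $\bar g_i$ of all the factors are extremal.
\end{theorem}

\begin{proof}
We use an index $i$ for the data of $M_i$. An invariant K\"ahler metric on $M$ is a product $g=g_1\times\dots\times g_k$, and $\lambda_1(g)=\min_i\lambda_1(g_i)$. Suppose that every $\bar g_i$ is extremal and that $g\in\cK$. Some factor has $\vol(g_i)\ge\vol(\bar g_i)$, so $\lambda_1(g_i)\le2$ by Theorem \ref{main}(c) and rescaling. Hence $\bar g$ is a maximum, and it is extremal.

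Suppose instead that $\bar g_1$ is not extremal, so that $\sigma_1$ and $\delta_1$ are linearly independent. Choose $\eta_1\in\fc_1$ with $\ip{\delta_1}{\eta_1}=-1$ and $\ip{\sigma_1}{\eta_1}=n_2+\dots+n_k$, and put $\eta_i=-\delta_i$ for $i\geq2$. Then $(\eta_1,\dots,\eta_k)$ is orthogonal to $\sigma$, so it is the velocity of an analytic curve in $\cK$. By Lemma \ref{key}, every $\lambda_1(g_i)$ has positive derivative at $t=0$ along this curve. Hence $\bar g$ is not extremal.
\end{proof}

\subsection{The case of full flag manifolds}
When $H=T$ is a maximal torus, $\fc=\ft$ and $R_\fm^+$ is a positive system of the root system $R$ of $G$. For classical groups the following statement is \cite[Theorem 3.8]{PP}.

\begin{theorem}\label{full}
Let $G$ be any compact connected simple Lie group of rank $r\ge2$, and give $G/T$ an invariant complex structure. Then $\bar g$ is extremal if and only if $\fg=\mathfrak{su}(3)$. On $\SU(3)/T^2$ it is the unique maximum of $\lambda_1$ on $\cK$.
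\end{theorem}

\begin{proof}
Assumption \eqref{hyp} holds because $\dim\fc=r\ge2$. Put $\rho=\delta/2$ and
$$\tau=2\sigma=\sum_{\alpha}\frac{\alpha}{\ip\alpha\rho}.$$
By Theorem \ref{main}, both assertions follow once we show that $\tau$ is proportional to $\rho$ exactly in type $A_2$. This property is unaffected by rescaling the inner product, so we may use the models of the root systems in \cite[Plates I--IX]{Bo}. In type $A_2$ the reflection exchanging the two simple roots fixes both $\tau$ and $\rho$, so they are proportional. The other types fall into two groups.

\smallskip
\emph{Types $A_r,B_r,C_r$ with $r\ge3$, and $D_r$ with $r\ge4$.} In the usual orthonormal basis $\{e_i\}$, the coordinates of $\rho$ are $x_i=a-i+1$, with $a$ as in the table:
$$\begin{array}{c|cccc}
 &A_r&B_r&C_r&D_r\\ \hline
a& r/2& r-1/2& r& r-1\\
\kappa&0&1/2&-1/2&1/2
\end{array}$$
Let $P=\{a,a-1,\dots,-a\}$ and $s_k=1+\frac12+\dots+\frac1k$, with $s_0=0$. For $i=1,2,3$ the coordinates of $\tau$ are
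\begin{equation}\label{coords}
\tau_i=\sum_{y\in P\setminus\{x_i\}}\frac1{x_i-y}+\frac\kappa{x_i}=s_{2a-i+1}-s_{i-1}+\frac{\kappa}{x_i},
\end{equation}
where terms containing $\kappa$ are omitted in type $A$. Indeed, in type $A$ the set $P$ consists of the coordinates of $\rho$, and \eqref{coords} is the definition of $\tau_i$. In the other types $x_i>0$, and the positive roots among $\pm e_i\pm e_j$ contribute $\sum_{j\ne i}\big(\frac1{x_i-x_j}+\frac1{x_i+x_j}\big)$. Compared with the sum over $P\setminus\{x_i\}$, this misses $y=-x_i$; it also misses $y=0$ in type $C$, and counts $y=0$ twice in type $D$. Finally, the root $e_i$ or $2e_i$ adds $1/x_i$ in types $B$ and $C$. This accounts for the values of $\kappa$.

Taking the second difference of \eqref{coords}, we find
$$\tau_1-2\tau_2+\tau_3=\frac12-\frac1{2a(2a-1)}+\frac{2\kappa}{a(a-1)(a-2)}\ \ge\ \frac12-\frac16-\frac16>0,$$
because $2a\ge3$ in all cases, and the term containing $\kappa$ is negative only in type $C$, where $a\ge3$. Since $x_1-2x_2+x_3=0$, the vector $\tau$ is not a multiple of $\rho$.

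\smallskip
\emph{Types $B_2,G_2,F_4,E_6,E_7,E_8$.} The coroots $\alpha^\vee=2\alpha/|\alpha|^2$ form a root system $R^\vee$ of the same type as $R$, in which $\alpha^\vee$ has height $\hgt(\alpha^\vee)=\ip{\alpha^\vee}\rho$. Therefore
$$\tau=\sum_\alpha\frac{\alpha^\vee}{\hgt(\alpha^\vee)} .$$
The highest root $\theta$ of $R^\vee$ has height $p=3,5,11,11,17,29$ respectively, which is always a prime, and all other roots have smaller height. Call a rational number \emph{$p$-integral} if its denominator is prime to $p$. Since the numbers $\ip{\alpha^\vee}\beta$ are integers,
$$\ip\tau\beta-\frac{\ip\theta\beta}{p}\quad\text{is $p$-integral for every }\beta\in R.$$
In these six types $\theta$ is a fundamental weight of $R^\vee$ or, for $B_2$, twice one. So $R$ has simple roots $\beta,\gamma$ with $\ip\theta\beta\in\{1,2\}$ and $\ip\theta\gamma=0$. Thus $\ip\tau\gamma$ is $p$-integral and $\ip\tau\beta$ is not. If $\tau$ were a multiple of $\rho$, the identities $2\ip\rho\beta=|\beta|^2$ and $2\ip\rho\gamma=|\gamma|^2$ would give
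$$\ip\tau\beta=\frac{|\beta|^2}{|\gamma|^2}\,\ip\tau\gamma .$$
The ratio on the right is $1$, $2^{\pm1}$ or, only in type $G_2$, $3^{\pm1}$. It is therefore $p$-integral, and we have a contradiction.
\end{proof}

\end{document}
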